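# The Gursky–Viaclovsky volume criterion via a sharp gradient estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursky and Viaclovsky proved that the $\sigma_k$-Yamabe equation has a nonempty compact set of solutions when the $k$-maximal volume of the conformal class is less than the volume of the sphere. We give a short proof that needs no Liouville theorem, blow-up limit, local estimates or degree theory. The sharp constant comes from a gradient estimate, proved by one application of the maximum principle on the closed manifold.

## 1. Introduction

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, with Schouten tensor $A_g$. The Schouten tensor of $g_u=e^{-2u}g$ is
$$A_u=A_g+\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g .$$
Derivatives, norms and eigenvalues are always taken with respect to $g$. Let $\sigma_j$ be the elementary symmetric functions of the eigenvalues, and put
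$$H_j=\sigma_j\big/\tbinom nj,\qquad \Gamma=\{\sigma_1>0,\dots,\sigma_k>0\},\qquad f=H_k^{1/k}.$$
Call $u$ *admissible* if $A_u\in\Gamma$ everywhere. The $\sigma_k$-Yamabe equation, normalized so that the unit sphere solves it, is
$$f(A_u)=\tfrac12e^{-2u}. \tag{1}$$
The *$k$-maximal volume* is
$$\Lambda_k=\sup\{\operatorname{vol}(g_u):\ u\text{ admissible},\ f(A_u)\ge\tfrac12e^{-2u}\},$$
with $\Lambda_k=+\infty$ if there is no admissible $u$.

**Theorem** (Gursky–Viaclovsky [GV1, Theorem 1.1]). *Let $n/2\le k\le n$, and suppose $\Lambda_k<\operatorname{vol}(S^n)$. Then (1) has a smooth solution, and the set of solutions is compact in $C^q$ for every $q\ge0$.*

### Earlier proofs

The proof in [GV1] deforms (1) through nonlocal equations and applies Li's degree theory for fully nonlinear operators [Li]. Its a priori bound uses two blow-up arguments, adaptations of the local estimates of Guan and Wang [GW], and the classification of entire solutions by Li and Li [LL1]. The constant $\operatorname{vol}(S^n)$ comes from that classification. Chen [Ch] later simplified the local estimates, and [LL2] gives a more general classification by moving spheres. With these substitutions, the original argument is the simplest earlier proof I know for the whole range of $k$.

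The Theorem also follows from stronger results, which give existence and compactness in every nonspherical conformal class containing an admissible metric. These are due to:

- Chang, Gursky and Yang [CGY] for $(n,k)=(4,2)$;
- Gursky and Viaclovsky [GV2] and Trudinger and Wang [TW1] for $k>n/2$;
- Li and Nguyen [LN] for $k\ge n/2$ (see also [TW2]).

The proofs in [GV2, TW1, LN] analyze a singular limit metric and use rigidity in Bishop's inequality. The proof in [LN] also uses the Li–Li classification. Recently Lai [La] showed that, for $k>n/2$, the hypothesis of the Theorem holds in every such conformal class. That paper quotes the Theorem itself from [GV1].

### What is new

Write $w=e^u$ and $m=\min w$. The spherical metrics on $\mathbb R^n$ have $w=m+|x-x_0|^2/(4m)$, and so satisfy
$$1+|\nabla w|^2=w/m .$$
We prove directly on $M$ that solutions with $m\to0$ satisfy
$$1+|\nabla w|^2\le(1+o(1))\,w/m$$
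wherever $w/m$ is bounded (Proposition 3). Integrating along geodesics gives $\operatorname{vol}(g_u)\ge\operatorname{vol}(S^n)-o(1)$, which the hypothesis forbids.

This maximum principle argument, with the elementary inequality behind it (Lemma 2), is the new contribution. It replaces the local estimates, both blow-ups and the classification theorem. Existence then follows from the textbook Leray–Schauder fixed point theorem. The only outside results used are the classical ones listed in §2.

Several ideas are borrowed. The quantity $(1+|\nabla w|^2)/w$ is familiar from integral arguments descending from Obata [Ob]; see for example [CP]. Newton's inequality enters much as it does in Viaclovsky's extension of Obata's argument [V]. Sharp gradient bounds by the maximum principle are in the spirit of Modica [Mo]. Lemma 1 is Chen's computation [Ch] without the cutoff, and is included for completeness. Building a fixed point map from an equation with monotone right side is a standard device.

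## 2. Classical tools and setup

**Symmetric functions** (see [CNS]). The set $\Gamma$ is an open convex cone and a connected component of $\{\sigma_k>0\}$. It is preserved by adding nonnegative tensors. On $\Gamma$ the function $f$ is concave and homogeneous of degree one, and $F^{ij}=\partial f/\partial S_{ij}$ is positive definite. Since $f(I)=1$, it follows that
$$F^{ij}S_{ij}=f(S),\qquad T:=\operatorname{tr}F\ge1 .$$
Since $f=0$ on $\partial\Gamma$, a bounded subset of $\Gamma$ on which $f\ge c>0$ is relatively compact in $\Gamma$. Our hypotheses give $k\ge2$, so $|S|\le\operatorname{tr}S$ on $\Gamma$.

For an eigenvalue vector $\lambda\in\Gamma$, let $(\lambda|i)$ be $\lambda$ with its $i$th entry deleted. Then $\sigma_j(\lambda|i)>0$ for $0\le j<k$. The Newton–Maclaurin inequalities give $f\le H_1$ and $H_{k+1}\le H_1H_k$ on $\Gamma$, where we set $H_{n+1}=0$.

**Regularity** (Evans–Krylov and Schauder; [GT, Chapters 6 and 17]). Fix $\alpha\in(0,1)$. Let $u$ be an admissible $C^2$ solution of $f(A_u)=h(x,u)$, with $h\in C^{q,\alpha}$ and $q\ge2$. Then $u\in C^{q+2,\alpha}$. Its norm is bounded in terms of $\|u\|_{C^2}$, a positive lower bound for $h(x,u(x))$, and the $C^{q,\alpha}$ norm of $h$ over the range of $u$. Indeed, these data keep $A_u$ in a compact subset of $\Gamma$, where the equation is concave and uniformly elliptic.

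**Fixed points** (Leray–Schauder; [GT, Theorem 11.6]). Let $\mathcal B$ be a Banach space, and let $\Phi:\mathcal B\times[0,1]\to\mathcal B$ be continuous and compact, with $\Phi(\cdot,0)=0$. If the solutions of $v=\Phi(v,\tau)$, $0\le\tau\le1$, form a bounded set, then $\Phi(\cdot,1)$ has a fixed point. This is a direct consequence of Schauder's fixed point theorem.

**Setup.** By treating components separately, we may assume that $M$ is connected. Since $\Lambda_k<\infty$, we may choose the background metric so that $A_g\in\Gamma$. Put $b=f(A_g)>0$. Every solution of (1) is admissible, because $A_u\ge A_g$ at a minimum point of $u$ and $\sigma_k(A_u)$ never vanishes.

We shall estimate all admissible solutions of
$$f(A_u)=\tfrac12e^{-2u}+\beta\, b\,e^{u},\qquad \beta\ge0\text{ a constant}. \tag{2}$$
They are smooth by regularity. At a maximum point of $u$ we have $f(A_u)\le b$, and therefore
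$$\beta e^u\le1\quad\text{on }M. \tag{3}$$
All constants below are independent of $u$ and $\beta$.

## 3. A rough estimate

**Lemma 1.** *Let $u\in C^4$ be an admissible solution of $f(A_u)=h(x,u)$. Suppose that $h$ and its derivatives of order at most two are bounded by $\kappa\ge1$ at the points $(x,u(x))$. Then $|\nabla u|^2+|\nabla^2u|\le C\kappa$, where $C=C(g,k)$.*

*Proof.* Put $Z=\Delta u+|\nabla u|^2$. We have
$$|A_u|\le\operatorname{tr}A_u=Z-\tfrac n2|\nabla u|^2+\operatorname{tr}A_g .$$
It therefore suffices to prove $Z\le C\kappa$. Since $n>2$, the same inequality gives $|\nabla u|^2\le C(1+\mu)$, where $\mu=|\nabla^2u|$.

Let $\mathcal D=\Delta+2\nabla_{\nabla u}$. Up to curvature terms of size $O(1+\mu)$,
$$\mathcal D(u_{ij})=Z_{ij}-2u_{il}u_{jl},$$
$$\mathcal D(u_iu_j)=Z_iu_j+u_iZ_j+2u_{il}u_{jl},$$
$$\mathcal D(\tfrac12|\nabla u|^2)=Z_lu_l+\mu^2 .$$
At a maximum point of $Z$, these give $\mathcal DA_u\le(-\mu^2+C(1+\mu))g$. By concavity of $f$,
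$$-C\kappa(1+\mu)\le\mathcal D\big[h(x,u)\big]\le F^{ij}(\mathcal DA_u)_{ij}\le T\big(-\mu^2+C(1+\mu)\big).$$
Since $T\ge1$, we get $\mu\le C\kappa$ at this point. Hence $\max Z\le C\kappa$. ∎

By (3) and Lemma 1, every admissible solution of (2) satisfies
$$|\nabla u|^2+|\nabla^2u|\le C(1+m^{-2}),\qquad m=\min_M e^u. \tag{4}$$

## 4. An algebraic inequality

Write $f_i=\partial f/\partial\lambda_i$, so that $T=\sum f_i$.

**Lemma 2.** *There is $C_0=C_0(n,k)>0$ with the following property. Suppose that $\lambda\in\Gamma$ (in any order), $f(\lambda)=1$, $s\ge0$, and $\lambda_1=1+\theta$ with $0<\theta\le\frac43(1+s)$. Then*
$$D:=\sum_if_i(\lambda_1-\lambda_i)(s-\lambda_i)\ \ge\ f_1\theta\left(2s+\tfrac94\theta-C_0\right).$$

*Proof.* Since $\sum f_i\lambda_i=1\le T$, we have
$$X:=\sum f_i(\lambda_1-\lambda_i)=T\lambda_1-1\ge T\theta .$$
Expanding $D$ in two ways gives
$$D=\sum f_i\lambda_i^2-\lambda_1+sX=\sum f_i(\lambda_1-\lambda_i)^2+(s-\lambda_1)X. \tag{5}$$
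From $f_i=\sigma_{k-1}(\lambda|i)/(k\sigma_k)$ and $\sigma_k=\sigma_k(\lambda|i)+\lambda_i\sigma_{k-1}(\lambda|i)$, we get
$$kf_i\lambda_i^2=\lambda_i-\lambda_i\sigma_k(\lambda|i)/\sigma_k. \tag{6}$$

*Case 1: $s\le2$.* Then $\theta\le4$. Summing (6) and using Newton's inequality gives
$$k\sum f_i\lambda_i^2=nH_1-(n-k)H_{k+1}\ge kH_1 .$$
Thus $D\ge H_1-\lambda_1\ge-\theta$. If $H_1\ge5$, then $D\ge0$. Otherwise $\lambda$ lies in a fixed compact subset of $\Gamma$, on which $f_1\ge c>0$. In both cases $D\ge-f_1\theta/c$, so $C_0=13+1/c$ suffices.

*Case 2: $s\ge2$ and $p:=f_1/T\le\frac13$.* Cauchy–Schwarz over the indices $i\ge2$ gives $\sum f_i(\lambda_1-\lambda_i)^2\ge X^2/(T-f_1)$. By (5) and $X\ge T\theta$,
$$D\ge X\Big(s-1+\frac{p\,\theta}{1-p}\Big)\ge f_1\theta\Big(\frac{s-1}{p}+\frac{\theta}{1-p}\Big).$$
Since $\theta\le\frac43(1+s)\le4(s-1)$, the last bracket is nonincreasing in $p\in(0,\frac13]$. It is therefore at least
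$$3(s-1)+\tfrac32\theta\ \ge\ 2s+\tfrac94\theta-4 .$$

*Case 3: $s\ge2$ and $3f_1>T$.* Since $\lambda_1>0$, we have $\sigma_{k-1}\ge\sigma_{k-1}(\lambda|1)$. Hence
$$T=\frac{(n-k+1)\sigma_{k-1}}{k\sigma_k}\ge(n-k+1)f_1 ,$$
which forces $k\ge n-1$. If $k=n$, then $f_1=1/(n\lambda_1)<T/3$, which is excluded. So $k=n-1$ and $T\ge2f_1$.

Now $\lambda_i\sigma_k(\lambda|i)=\sigma_n$ for every $i$, so (6) gives $f_i\lambda_i^2=f_1\lambda_1^2+(\lambda_i-\lambda_1)/k$. Summing, and using $n\ge3$, $H_1\ge1$ and $3f_1>1$, we find
$$\sum f_i\lambda_i^2\ge3f_1(1+\theta)^2-\tfrac32\theta\ge3f_1\theta^2+1 .$$
By (5),
$$D\ge3f_1\theta^2+(s-1)T\theta\ge f_1\theta(2s+3\theta-2).\qquad∎$$

## 5. The sharp gradient estimate

**Proposition 3.** *Given $\varepsilon>0$ and $R>1$, there is $m_0>0$ with the following property. If $u$ is an admissible solution of (2), $w=e^u$, and $m=\min w\le m_0$, then*
$$1+|\nabla w|^2\le(1+\varepsilon)\,\frac wm\qquad\text{wherever }w\le Rm .$$

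*Proof.* Put $s=|\nabla w|^2$ and $t=\log(w/m)\ge0$. We apply the maximum principle to
$$P=(1+s)\,e^{-t-\phi(t)} .$$
The weight $\phi$ will be small on $[0,\log R]$, but will grow fast enough to keep $t$ bounded at the maximum point.

**Step 1: the weight.** Fix $N>C_0/\varepsilon$. For a large constant $L$, put
$$\gamma(t)=\frac{8\exp(Ne^{-t})}{7+\log(1+e^{L-t})},\qquad \phi(t)=\int_0^t\gamma .$$
Then $\gamma\to\frac87$ as $t\to\infty$, so $\phi(t)-t\to\infty$. Logarithmic differentiation gives
$$\gamma'/\gamma\le\gamma/8-Ne^{-t}. \tag{7}$$
For every $L$, we have $\gamma\le\frac43$ wherever $\exp(Ne^{-t})\le\frac76$. On bounded intervals, $\gamma\to0$ uniformly as $L\to\infty$. We can therefore fix $L$ so that
$$0<\gamma\le\tfrac43\ \text{ on }[0,\infty),\qquad e^{\phi(\log R)}\le\frac{1+\varepsilon}{1+\varepsilon/2}.$$

**Step 2: the maximum point.** Put $B=2w\nabla^2w$ and $S=2w^2A_u$. Equation (2) becomes
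$$f(S)=1+2\beta bw^3,\qquad S=B-sg+2w^2A_g, \tag{8}$$
where $\beta w\le1$ by (3).

Suppose the proposition fails along a sequence of solutions with $m\to0$. Then $\bar P:=\max P\ge1+\varepsilon/2$ for each of them. From now on, evaluate everything at a maximum point of $P$. Since $t\ge0$ and $\phi\ge0$,
$$se^{-t}\ge\varepsilon/2. \tag{9}$$
By (4), $s+|B|\le Ce^{2t}$. Thus $1\le\bar P\le Ce^{t-\phi(t)}$, so $t$ is bounded along the sequence. Consequently $s$ and $B$ are bounded, $w\to0$, and $S$ stays in a compact subset of $\Gamma$. In particular $F^{ij}=F^{ij}(S)$ is bounded.

**Step 3: the computation.** Let $\Psi(w)=\bar Pe^{t+\phi(t)}-1$. The function $s-\Psi(w)$ attains its maximum, zero, at our point. With $\theta=\gamma\,(1+s)$, we have there
$$w\Psi'=s+1+\theta,\qquad w^2\Psi''=\theta\,(1+\gamma+\gamma'/\gamma).$$
The first derivative condition is
$$B\nabla w=w\nabla s=(s+1+\theta)\nabla w. \tag{10}$$
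Differentiate (8) in the direction $w\nabla w$, commute derivatives, and use (10). The terms involving the curvature of $g$ or $\beta$ are $O(w^2)$, so
$$2w^2F^{ij}w_lw_{lij}=s\,F^{ij}\big((s+1+\theta)g_{ij}-B_{ij}\big)+o(1).$$
Since $s_{ij}=2w_{li}w_{lj}+2w_lw_{lij}$, the second derivative condition gives
$$\begin{aligned}
0&\ge2w^2F^{ij}\big(s-\Psi(w)\big)_{ij}\\
&=F^{ij}\Big[B^2+2s\big((s+1+\theta)g-B\big)-(s+1+\theta)B\Big]_{ij}-2w^2\Psi''F^{ij}w_iw_j+o(1)\\
&=F^{ij}\Big[\big((1+\theta)g-S\big)\big(sg-S\big)\Big]_{ij}-2w^2\Psi''F^{ij}w_iw_j+o(1).
\end{aligned} \tag{11}$$
The last line uses $B=S+sg+o(1)$.

Pass to a subsequence along which the number $t$, the vector $\nabla w$ and the matrix $S$ converge, in orthonormal frames. Keep the same notation for the limits. Then $S\in\Gamma$ and $f(S)=1$. By (9) and (10), $\nabla w$ is a nonzero eigenvector of $S$ with eigenvalue $\lambda_1=1+\theta$. Diagonalizing $S$, we obtain from (11)
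$$\sum_if_i(\lambda_1-\lambda_i)(s-\lambda_i)\le2sf_1\theta\Big(1+\gamma+\frac{\gamma'}{\gamma}\Big)\le f_1\theta\big(2s+\tfrac94\theta-N\varepsilon\big).$$
The second inequality uses (7), (9) and $s\gamma\le\theta$. Since $0<\theta\le\frac43(1+s)$ and $N\varepsilon>C_0$, this contradicts Lemma 2. ∎

**Corollary 4.** *Along any sequence of admissible solutions of (2) with $m\to0$, where $\beta$ may vary,*
$$\liminf\operatorname{vol}(g_u)\ge\operatorname{vol}(S^n).$$

*Proof.* Fix $\varepsilon\in(0,1)$ and $r>0$. Put $a=m/(1+\varepsilon)$, and write $w=a(1+y^2)$ with $y>0$. The function $y$ is smooth and equals $\sqrt\varepsilon$ at a minimum point $x_0$ of $w$.

Apply Proposition 3 with $R=1+(1+r)^2$. For small $m$ it gives $|\nabla y|\le1/(2a)$ wherever $y\le1+r$. Integrating along geodesics from $x_0$, we get
$$y\le\sqrt\varepsilon+\frac{d(x_0,\cdot)}{2a}\qquad\text{where }d(x_0,\cdot)\le2ar .$$
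Use normal coordinates at $x_0$, scaled by $2a$. Since $a\to0$,
$$\operatorname{vol}(g_u)=\int_Mw^{-n}\,dv_g\ge(1-o(1))\int_{|x|<r}\Big(\frac{2}{1+(\sqrt\varepsilon+|x|)^2}\Big)^ndx .$$
As $\varepsilon\to0$ and $r\to\infty$, the last integral tends to $\operatorname{vol}(S^n)$, by stereographic projection. ∎

## 6. Proof of the Theorem

**Compactness.** Every admissible solution of (2) is a competitor in the definition of $\Lambda_k$. Hence $\operatorname{vol}(g_u)\le\Lambda_k<\operatorname{vol}(S^n)$, and Corollary 4 gives a uniform bound $m\ge c>0$.

By (4), $v=u-\min u$ is bounded in $C^2$. It solves
$$f(A_v)=c_1e^{-2v}+c_2\,b\,e^v,\qquad c_1=\tfrac12m^{-2}\le C,\quad 0\le c_2=\beta m\le1 .$$
At a minimum point of $v$ we have $c_1+c_2b\ge b$. So $c_1+c_2$, and hence the right side of the equation, has a uniform positive lower bound. Regularity now gives
$$\|u-\min u\|_{C^q}\le C_q \tag{12}$$
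for all $q$, all $\beta\ge0$, and all admissible solutions of (2).

When $\beta=0$, the inequality $c_1\ge\min b$ also bounds $m$ from above. The solutions of (1) are therefore bounded in every $C^q$. By Arzelà–Ascoli they form a compact set in every $C^q$.

**Existence.** For positive $\rho\in C^{2,\alpha}(M)$, consider
$$f(A_u)=\rho\,e^u,\qquad u\text{ admissible}. \tag{13}$$
Evaluating at the extrema of $u$ gives $\min(b/\rho)\le e^u\le\max(b/\rho)$. Lemma 1 and regularity then bound $\|u\|_{C^{4,\alpha}}$ in terms of $\|\rho\|_{C^{2,\alpha}}$ and $\min\rho$.

The linearization of (13) is elliptic with zeroth order coefficient $-\rho e^u<0$, so it is invertible. The continuity method along the segment from $b$ to $\rho$, starting at $u=0$, therefore produces a solution $K(\rho)$. This solution is unique: if $u$ and $u'$ both solve (13), then $A_u\le A_{u'}$ at a maximum point of $u-u'$, which gives $u\le u'$.

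For $v\in C^{2,\alpha}(M)$ and $\tau\in[0,1]$, define
$$\Phi(v,\tau)=u-\min u,\qquad u=K\big(\tfrac\tau2e^{-3v}+(1-\tau)b\big).$$
The $C^{4,\alpha}$ bound shows that $\Phi$ is a compact map into $C^{2,\alpha}(M)$. Together with uniqueness, it also shows that $\Phi$ is continuous. Moreover $\Phi(\cdot,0)=0$.

Suppose $v=\Phi(v,\tau)$ with $\tau>0$. Then $v$ is admissible, $\min v=0$, and for some constant $\eta>0$,
$$f(A_v)=\eta\big(\tfrac\tau2e^{-2v}+(1-\tau)\,b\,e^v\big).$$
Thus $v-\frac12\log(\eta\tau)$ solves (2) with $\beta=(1-\tau)\eta\sqrt{\eta\tau}$. By (12), all such $v$ are uniformly bounded in $C^{2,\alpha}$.

The Leray–Schauder theorem now gives a fixed point at $\tau=1$. There $\beta=0$, so $v-\frac12\log\eta$ is a smooth solution of (1). ∎
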